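\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
Comment on the scaling field of the initial magnetization in critical
relaxation\\[2mm]
[cond-mat/9609232; Phys.\ Rev.\ Lett.\ 77, 679 (1996)]\\[4mm]
Ritschel and Czerner \cite{rc} consider a ferromagnet that is prepared at
infinite temperature with magnetization $m_0$ and then relaxes at $T_c$.
They ask which function of $m_0$ is the scaling variable of the order
parameter $m(t,L,m_0)$ when $m_0$ is not small.

For $m_0\to0$ a change of scale $L'=L/b$, $t'=b^{-z}t$ takes $m_0$ into
$m_0'=b^{x_0}m_0$ \cite{jans}. For general $m_0$ Zheng \cite{zheng}
introduced a characteristic function $m_0'(b,m_0)$. With
$M(t,L)=m(t,L,1)$ denoting the relaxation from the ordered state, he
measured it by means of
\begin{equation}\label{scal}
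M(t,L)-m(t,L,m_0)=b^{-\beta/\nu}\left[M(t',L')-m(t',L',m_0')\right].
\end{equation}
He suggested that it is governed by an exponent near $m_0=1$ as well, and
posed the problem of deriving it analytically. The answer proposed in
Ref.\,\cite{rc} for the Ising model is that the field
$H_0=\operatorname{artanh}m_0$ has a constant dimension $y_0$, so that
\begin{equation}\label{rcform}
m_0'=\tanh\left(b^{y_0}\operatorname{artanh}m_0\right).
\end{equation}

Characteristic functions were later calculated for the spherical model
\cite{chen} and for the quantum Ising model in mean-field approximation
\cite{zyz}. In the latter work $m$ obeys a closed equation, $m_0$ enters
through the origin of time, and this offset is rescaled by $b^{-z}$. We
shall use the same idea. The field-theoretic scaling form for small $m_0$
points in the same direction, since it gives
$\partial m/\partial m_0\sim t^{-1-\beta/\nu z}$ at late times
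\cite{cgk}. For a lattice model with interactions of finite range,
however, there is no closed equation, and the mean-field limit \cite{dopt}
gives no control of $m$ in the critical regime $t\to\infty$. We know of no
derivation of $m_0'$ for such a model.

Here we prove that on the lattice, with all fluctuations included, $m_0$
acts as a {\it shift of time}, and we calculate the shift with errors that
are {\it uniform in $t$ and $L$}. Take the Ising model with coupling $K>0$
(in units of $k_BT$) on a periodic lattice, or on any finite graph, with
$N$ sites and coordination number $\Delta\ge2$. Each spin is updated by
the heat-bath rule at rate one in continuous time. The initial spins are
independent with mean $m_0\in(0,1]$. Put $\kappa=K\Delta$ and
$\gamma=\tanh\kappa$, and define $\tau=\tau(t,L,m_0)$ by
\begin{equation}\label{shift}
m(t,L,m_0)=M(t+\tau,L)\>.
\end{equation}
The following statements hold for all $t\ge0$ and all system sizes.

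\medskip\noindent
(A) {\it For every $K$ and $\Delta$, and $m_0>\gamma$, one has
$\tau\le\ln[(1-\gamma)/(m_0-\gamma)]$. As $m_0\to1$,
\begin{equation}\label{A}
\tau=\frac{1-m_0}{1-\gamma}\,\left[1+O(1-m_0)\right],
\end{equation}
with a constant that depends on $K$ and $\Delta$ only.}

\medskip\noindent
(B) {\it Let $\kappa\ge1$ and
$\varepsilon=(\kappa-1)^{1/2}+(\Delta^{-1}\ln\Delta)^{1/3}$. For all $m_0$
with $m_0^3\ge C_1\varepsilon$,
\begin{equation}\label{B}
\tau=\tau_*(m_0)\left[1+O(\varepsilon/m_0^3)\right],\qquad
\tau_*(m_0)=\int_{m_0}^1\frac{d\mu}{\mu-\tanh\mu}\>,
\end{equation}
where $C_1$ and the constant in the error term are absolute.}

\medskip
For the critical square lattice $\gamma=2\sqrt2/3$, and (A) gives
$\tau\simeq(9+6\sqrt2)(1-m_0)$. To apply (B) at the true critical coupling
we recall that $\kappa_c\ge1$ \cite{grif}. For nearest neighbors in $d$
dimensions $\kappa_c=1+O(1/d)$ \cite{fss}, and in every fixed $d\ge2$ one
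has $\kappa_c\to1$ as the range of the interaction grows \cite{kac}. Hence
(B) covers any given $m_0>0$ in high dimensions, and also in $d=2$ and $3$
for a sufficiently large finite range. In the latter case $M$ is expected
to cross over to the non-classical decay $t^{-\beta/\nu z}$. The shift
nevertheless stays close to its mean-field value at all times.

To obtain $m_0'$ we need only the ordinary dynamic scaling of the {\it
ordered} start, which we assume in the form
\begin{equation}\label{rho}
\rho(t,L)\equiv-\partial_tM\simeq t^{-1-\beta/\nu z}\,G(tL^{-z})
\end{equation}
with $G$ continuous and positive. The limit is $t\to\infty$ at fixed
$tL^{-z}$ and $b>1$; for $d>4$ one lets $L\to\infty$ first. By
(\ref{shift}), Eq.\,(\ref{scal}) reads
$\int_0^\tau\rho(t+s,L)\,ds=b^{-\beta/\nu}\int_0^{\tau'}\rho(t'+s,L')\,ds$
with $\tau'=\tau(t',L',m_0')$. Since $\tau$ is bounded, (\ref{rho}) gives
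$\tau'=b^{-z}\tau\,[1+o(1)]$. The shift decreases with $m_0$ and
$\tau'<\tau$, so the estimates apply at $m_0'$ too, after adjusting
constants. In the scaling limit (A) and (B) therefore yield, respectively,
\begin{align}
1-m_0'&=b^{-z}(1-m_0)\left[1+O(1-m_0)\right],\label{chiA}\\
\tau_*(m_0')&=b^{-z}\,\tau_*(m_0)\left[1+O(\varepsilon/m_0^3)\right].
\label{chiB}
\end{align}

These equations replace (\ref{rcform}). By (\ref{chiA}), Zheng's exponent
at $m_0=1$ is $-z$. Eq.\,(\ref{rcform}) gives instead
$1-m_0'\simeq2[(1-m_0)/2]^{b^{y_0}}$, which disagrees with (\ref{chiA}) for
every $y_0$, already on the square lattice. The disagreement is not
confined to saturation. The ratio
$\tau_*(\tanh b^{y_0}H_0)/\tau_*(\tanh H_0)$ is analytic in $H_0>0$ and
tends to $0$, $1$, or $\infty$ as $H_0\to\infty$, so it cannot equal
$b^{-z}$ on any interval. The variable with constant dimension $y_0$ is
$\tau^{-y_0/z}$, which grows like $e^{2y_0H_0/z}$ for large $H_0$. Note
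also that $m/M=1-O(1/t)$ at fixed $m_0$. The leading term of $m$ thus
does not determine $m_0'$, which is why the difference (\ref{scal}) is
needed.

We now prove (A) and (B), without any scaling assumption. For a function
$u$ of the spins let $F_iu$ be the same function with $\sigma_i$ reversed,
and put $\partial_i=\frac12\sigma_i(1-F_i)$ and $S_i=\frac12(1+F_i)$.
Neither $\partial_iu$ nor $S_iu$ depends on $\sigma_i$. We write $j\sim i$
for neighbors, $\phi_i=K\sum_{j\sim i}\sigma_j$, $T_i=\tanh\phi_i$, and
$c_i=\frac12(1-\sigma_iT_i)$. The dynamics is $P_t=e^{t\cL}$ with
\[
\cL=\sum_ic_i(F_i-1)=\sum_i(T_i-\sigma_i)\,\partial_i\>.
\]
Let $f=P_t(N^{-1}\sum_j\sigma_j)$, and let $g_i=\partial_if$ be its
response to the initial spin at $i$. The rule
$\partial_i(au)=a\,\partial_iu+(\partial_ia)F_iu$ gives
\begin{equation}\label{g}
\dot g_i=(\cL-1)g_i+\sum_{j\sim i}a_{ij}F_ig_j\>,\qquad
\frac K{\cosh^2\kappa}\le a_{ij}\equiv\partial_iT_j\le K\>,
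\end{equation}
with $g_i(0)=1/N$. All off-diagonal coefficients of this linear system are
nonnegative. Consequently $e^{-t}\le Ng_i\le e^{\kappa t}$ and
$g_i(t)\ge e^{-s}P_sg_i(t-s)$. Spin-reversal symmetry makes $g_i$ even in
$\sigma$.

If $\langle\cdot\rangle$ is the average over the initial state, then
$m=\langle f\rangle$, $\partial_{m_0}m=\sum_i\langle g_i\rangle>0$, and
$\partial_tm=\langle\cL f\rangle=\sum_i\langle(T_i-m_0)g_i\rangle$. This
is an exact transport equation,
\begin{equation}\label{v}
\partial_tm+v\,\partial_{m_0}m=0\>,\qquad
v(t,m_0)=m_0-\frac{\sum_i\langle T_ig_i\rangle}{\sum_i\langle g_i\rangle}\>.
\end{equation}
As $v(t,1)=1-\gamma>0$, the function $M$ decreases strictly to zero. As
$0<m\le M$, Eq.\,(\ref{shift}) defines $\tau$ uniquely. Further, $m$ is
constant along the curves $d\mu/dt=v(t,\mu)$. If
$0<v_-(\mu)\le v\le v_+(\mu)$ for all times and all $\mu\in[m_0,1]$, the
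curve through $(t,m_0)$ reaches $\mu=1$ at time $t+\tau$, and
\begin{equation}\label{char}
\int_{m_0}^1\frac{d\mu}{v_+(\mu)}\le\tau\le
\int_{m_0}^1\frac{d\mu}{v_-(\mu)}\>.
\end{equation}
Since $|T_i|\le\gamma$, we may take $v_\pm=\mu\pm\gamma$. This is the
first assertion of (A).

For (\ref{A}) we need $v=1-\gamma+O(1-m_0)$. We use local modifications,
in the spirit of Aizenman and Grimmett \cite{ag}; in this part the
constants $C$ depend on $K$ and $\Delta$. We have
$0\le\gamma-T_i\le K\sum_{k\sim i}(1-\sigma_k)$ and
$\langle(1-\sigma_k)g_i\rangle\le2(1-m_0)\langle F_kg_i\rangle$. It is
therefore enough to show, in every configuration, that
\begin{equation}\label{harA}
\sum_i\sum_{k\sim i}F_kg_i\le C\sum_ig_i\>.
\end{equation}
For $t\le1$ this follows from the bounds below (\ref{g}). For $t>1$ we
first show the following. If the evolution during a unit of time is
disturbed by reversing spins of a set $A$ at prescribed instants, the
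probability of any final configuration $\sigma'$ grows by at most a factor
$C^{|A|}$.

Relative to independent flips at rate one, a history in which spin $j$
flips $n_j$ times has the weight $\prod_jW_j$, where
\[
W_j=e^{\int_0^1(1-c_j)\,ds}\prod_{\text{flips of }j}c_j\>,\qquad
\alpha^{n_j}\le W_j\le e\>,\qquad\alpha=\frac{1-\gamma}2\>.
\]
Let $\bar A$ consist of $A$ and its neighbors. Let $Z$ be the total weight
of the undisturbed histories ending in $\sigma'$ when the factors with
$j\in\bar A$ are omitted, and let $\mathbf E$ be the corresponding
normalized average. The remaining factors do not involve the spins in $A$,
and a free spin ends in either state with probability greater than $1/3$.
The disturbed probability is thus at most $e^{|\bar A|}3^{|A|}Z$. By
Jensen's inequality the undisturbed one is at least
$\alpha^{|\bar A|\bar n}Z$, where $\bar n=\max_j\mathbf En_j<\infty$.
Under $\mathbf E$, given all other histories, that of spin $j$ has a
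density of at most $C\prod_{k\sim j}\alpha^{-n_k}$ relative to a free spin
with the same end points. Jensen's inequality for the conditional average
of $e^{\lambda n_j}$ then gives
$\lambda\,\mathbf En_j\le C_\lambda+\Delta\bar n\ln(1/\alpha)$. With
$\lambda=2\Delta\ln(1/\alpha)$ we obtain $\bar n\le C$, which proves the
claim.

Now iterate (\ref{g}) over one unit of time. This expresses $F_kg_i(t)$
through the $g_j(t-1)$ as a sum over walks $i=i_0\sim\dots\sim i_n$,
integrated over $n$ ordered times. Each term contains $n$ factors $a\le K$
and an evolution disturbed on $A=\{k,i_0,\dots,i_{n-1}\}$. Hence
\[
F_kg_i(t)\le\sum_{n\ge0}\frac{C^{n+1}K^n}{n!}\sum_{\rm walks}
e^{-1}P_1g_{i_n}(t-1)
\le\sum_{n\ge0}\frac{C^{n+1}K^n}{n!}\sum_{\rm walks}g_{i_n}(t)\>.
\]
Every site is the end of $\Delta^n$ walks of length $n$. Summation over
$i$ and $k\sim i$ gives (\ref{harA}) and completes the proof of (A).

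We turn to (B). From here on all constants are absolute. By the choice of
$C_1$ we may take $\varepsilon$ as small as we wish, and in particular
$1\le\kappa\le2$. The main estimate is that, for small $\varepsilon$, one
initial spin hardly changes the response to another, however late the
time:
\begin{equation}\label{harB}
|\partial_kg_i|\le2\delta\,S_kg_i\quad\text{for all }i,k,\sigma,t\>,
\qquad\delta=C_0\varepsilon\>,
\end{equation}
with a constant $C_0$ fixed below. We prove it by a maximum principle, in
three steps. Bounds on logarithmic gradients of $P_tu$ are known for Markov
chains of nonnegative sectional curvature, which include spin systems at
high temperature \cite{curv}. In the present regime we let the bound
depend on the local field, and define
\[
w_k=\delta-\delta^2(\phi_k-\phi_k^2)\>,\qquad
E_k=\partial_k-w_kS_k\>,\qquad w_{kj}=F_jw_k-w_k\>.
\]
Direct multiplication gives, for $j\ne k$,
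\begin{equation}\label{rules}
\begin{split}
E_k(au)&=(S_ka)\,E_ku+(\partial_ka)\,(S_k-w_k\partial_k)u\>,\\
E_kF_ju&=F_jE_ku+w_{kj}\,S_kF_ju\>.
\end{split}
\end{equation}

The {\it first step} concerns a single function $u>0$. Put
$r_j=\partial_ju/S_ju$ and $q_j=\partial_ju/u=r_j/(1+\sigma_jr_j)$, and let
$q_j^\pm$ be the values of $q_j$ at $\sigma_k=\pm1$. In terms of the Markov
generator $\cL'=\sum_{j\ne k}(S_kc_j)(F_j-1)$, the rules (\ref{rules})
give $E_k\cL u=\cL'E_ku+R\,S_ku$ with
\begin{equation}\label{R}
\begin{split}
R={}&-(1+w_kT_k)\,r_k\\
&+\sum_{j\sim k}\sum_\pm\frac{1\pm r_k}2
\left[a_{kj}(1\mp w_k)\,q_j^\pm+(S_kc_j)\,w_{kj}\,(1-2\sigma_jq_j^\pm)\right].
\end{split}
\end{equation}
Suppose that $r_j\le w_j+\eta$ for all sites and configurations, with
$0\le\eta\le\delta$. We claim that, for $\delta$ below an absolute
constant, in any configuration with $r_k\ge w_k$,
\begin{equation}\label{Rb}
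R\le-\tfrac14\delta^3+(\kappa-1)\delta+C(\eta+K\delta)\>.
\end{equation}

Indeed, for $j\sim k$ we have $a_{kj}=K[1-T_j^2+O(K)]$ and
\[
(S_kc_j)\,w_{kj}=K\delta^2\left[(1-2\phi_k)(\sigma_j-T_j)+O(K)\right].
\]
By the lower bound in (\ref{g}), the coefficient of $q_j^\pm$ in (\ref{R})
is positive. We may thus replace $q_j^\pm$ by its upper bound
$Q_j+C(\eta+K\delta^2)$, where
\[
Q_j=\frac{w_j}{1+\sigma_jw_j}
=\delta-\delta^2(\phi_j-\phi_j^2+\sigma_j)+\delta^3
+O(\delta^3|\phi_j|+\delta^4)\>.
\]
Let a bar denote $K\sum_{j\sim k}$, so that $\overline1=\kappa$ and
$\overline\sigma=\phi_k\equiv\phi$. Put $X=(\overline{T^2})^{1/2}$, and
note that $\phi_j-\phi_j^2=T_j+O(T_j^2)$. Up to $C(\eta+K\delta)$, $R$ is
bounded by the sum of
\begin{align*}
-w_k-w_k^2T_k&\simeq-\delta+\delta^2(\phi-\phi^2-T_k)\>,\\
(1-w_k^2)\,\overline{(1-T^2)Q}&\simeq
\kappa\delta-\delta X^2-\delta^2(\overline T+\phi)\>,\\
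\delta^2(1-2\phi)\,\overline{(\sigma-T)(1-2\sigma Q)}&\simeq
\delta^2(\phi-2\phi^2-\overline T)-2\kappa\delta^3\>,
\end{align*}
where the error in each line is at most
$C\delta^2(X+\delta)(X+\delta+|\phi|)$. The right-hand sides add up to
\begin{align*}
&(\kappa-1)\delta-\delta\,\overline{(T^2+2\delta T+2\delta^2)}
+\delta^2(\phi-\tanh\phi-3\phi^2)\\
&\qquad\le(\kappa-1)\delta-\tfrac13\delta(X^2+\delta^2)-2\delta^2\phi^2\>.
\end{align*}
Here we used $T^2+2\delta T+2\delta^2\ge\frac13(T^2+\delta^2)$ and
$|\phi-\tanh\phi|\le\phi^2$ for $|\phi|\le2$. The errors are smaller than
the two negative terms together by a factor $O(\sqrt\delta)$, and
(\ref{Rb}) follows.

Let $\tilde w_k$ be $w_k$ with $\delta$ replaced by $2\delta$. We call an
even function $u>0$ {\it regular} if $r_k\le\tilde w_k$ for all $k$ and
$\sigma$. Since $r_k$ is then odd, $|r_k|\le3\delta\le1/3$, and so
$u/2\le F_ku\le2u$. Regularity is preserved by $P_s$. To see this, apply
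(\ref{Rb}) with $2\delta$ in place of $\delta$ and $\eta=0$. For large
$C_0$ its right-hand side is negative. As long as all the finitely many
numbers $(\partial_k-\tilde w_kS_k)P_su(\sigma)$ are nonpositive, each one
that vanishes therefore has a strictly negative derivative in $s$, and
none can become positive.

The sum over $j$ in (\ref{g}) needs separate care, because we have no
bound on the ratios $g_j/g_i$. The {\it second step} provides a function
that will absorb its effect. Fix $k$, let $B$ be the set of sites at most
two bonds away from $k$, and define $h_i\ge0$ by $h_i(0)=0$ and
\begin{equation}\label{h}
\dot h_i=(\cL-9)h_i+\sum_{j\sim i}a_{ij}F_i\left[h_j+1_B(j)\,g_j\right].
\end{equation}
We claim that, if all $g_j$ are regular up to time $t$, then up to that
time
\begin{equation}\label{hb}
h_i\le(n_0+1)\,g_i\>,\qquad n_0=C\ln\Delta\>.
\end{equation}
For a walk $\omega=(i_0,\dots,i_n)$ from $i$ to $j$, with $n\ge1$ and
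$s_0=0$, set
\[
I_\omega(\lambda)=\int\limits_{0<s_1<\dots<s_n<t}\!\!d^ns\;
e^{-(1+\lambda)s_n}
\prod_{l=1}^n\left(P_{s_l-s_{l-1}}\,a_{i_{l-1}i_l}F_{i_{l-1}}\right)
g_j(t-s_n)\>,
\]
with the operators ordered from left to right. Iteration of (\ref{h})
shows that $h_i(t)$ is the sum of $I_\omega(8)$ over all walks that end in
$B$. Iteration of (\ref{g}) shows that the sum of $I_\omega(0)$ over the
walks of any fixed length is at most $g_i(t)$. Each length therefore
contributes at most $g_i(t)$ to $h_i(t)$.

All functions $P_sg_j(t-s_n)$ are regular. Working from right to left, we
can thus remove the flips one by one, each at the cost of a factor between
$1/2$ and $2$. It follows that $I_\omega(\lambda)$ lies between
$[K/(2\cosh^2\kappa)]^n$ and $(2K)^n$ times
\[
\int_0^t\frac{s^{n-1}}{(n-1)!}\,e^{-(1+\lambda)s}\,P_sg_j(t-s)\,ds\>.
\]
Any $i,j\in B$ are joined by a walk $\omega'$ of length $\ell$ with
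$1\le\ell\le4$. For $n\ge4$,
\[
\frac{s^{n-1}e^{-8s}}{(n-1)!}\le8^{\ell-n}\,\frac{s^{\ell-1}}{(\ell-1)!}\>,
\quad\text{whence}\quad
I_\omega(8)\le C\Delta^4(K/4)^nI_{\omega'}(0)\>.
\]
There are at most $\Delta^n$ walks $\omega$, and
$I_{\omega'}(0)\le g_i(t)$. For $i\in B$ the length $n$ thus contributes
at most $\min(1,C\Delta^42^{-n})\,g_i(t)$, so that $h_i\le n_0g_i$. For
$i\notin B$ the difference $U_i=(n_0+1)g_i-h_i$ consequently obeys
$\dot U_i\ge(\cL-1)U_i+\sum_{j\sim i,\,j\notin B}a_{ij}F_iU_j$. It is
positive initially and stays so, which proves (\ref{hb}).

In the {\it third step} we put $\zeta=4K\cosh^2\kappa$ and
$\eta=\zeta(n_0+1)\le C\varepsilon^3$, and consider
\[
D_{ik}=E_kg_i-\zeta S_kh_i\>,
\]
where $h$ is the solution of (\ref{h}) that belongs to $k$. At $t=0$ all
$g_i$ are regular and all $D_{ik}$ are negative. Suppose that regularity
and $D_{ik}\le0$ hold up to time $t$, for all $i$, $k$, and $\sigma$. Then
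(\ref{hb}) gives
\begin{equation}\label{boot}
\partial_kg_i/S_kg_i\le w_k+\eta<\tilde w_k\>,
\end{equation}
so regularity persists a little longer. It remains to show that
$\dot D_{ik}<0$ in any configuration where $D_{ik}=0$ at time $t$. In such
a configuration $E_kg_i\ge0$. Hence $i\ne k$, and (\ref{Rb}) applies to
$u=g_i$.

We insert (\ref{g}) and (\ref{h}) into $\dot D_{ik}$. By (\ref{hb}),
regularity, and the identity
\[
S_k\cL h_i=\cL'S_kh_i+T_k\partial_kh_i
+\sum_{j\sim k}a_{kj}\partial_k\partial_jh_i\>,
\]
the terms containing $\cL$ give $\cL'D_{ik}+[R+O(\eta)]S_kg_i$, where
$\cL'D_{ik}\le0$. The terms $-g_i$ and $-9h_i$ give
$8\zeta S_kh_i\le8\eta S_kg_i$. By (\ref{rules}), a neighbor $j$ of $i$
gives
\begin{align*}
&(S_ka_{ij})\,F_iD_{jk}-\zeta\,1_B(j)\,S_k(a_{ij}F_ig_j)\\
&+(S_ka_{ij})\,w_{ki}\,S_kF_ig_j
+(\partial_ka_{ij})\left[(S_k-w_k\partial_k)F_ig_j
-\zeta\,\partial_kF_ih_j\right].
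\end{align*}
The first term is nonpositive. The second line vanishes unless $i\sim k$
or $j\sim k$, and in either case $j\in B$. Since $|w_{ki}|\le K$ and
$|\partial_ka_{ij}|\le K^2$, this line is at most $4K^2S_kF_ig_j$. By the
choice of $\zeta$ it is outweighed by the term containing $1_B(j)$.
Altogether,
\[
\dot D_{ik}\le
\left[-\tfrac14\delta^3+\varepsilon^2\delta+C\varepsilon^3\right]S_kg_i\>,
\]
with $C$ independent of $C_0$. This is negative if we first fix $C_0$
large and then take $\varepsilon$ small. Both properties therefore hold
for all times. Since $g_i$ is even, (\ref{boot}) implies (\ref{harB}).

Finally, weight the initial state with $g_i$. The mean of $\sigma_k$, given
all other spins, is then $(m_0+r_k)/(1+m_0r_k)=m_0+O(\delta)$, where
$r_k=\partial_kg_i/S_kg_i$. By revealing the spins one at a time we can
enclose a configuration of the weighted ensemble between two configurations
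of independent spins with means $m_0+O(\delta)$. Now $T_i$ increases with
each spin, and for independent spins of mean $\mu$ its average is
$\tanh\kappa\mu+O(1/\Delta)$. Thus
$\langle T_ig_i\rangle/\langle g_i\rangle=\tanh m_0+O(\varepsilon)$, and
\begin{equation}\label{vB}
v(t,m_0)=m_0-\tanh m_0+O(\varepsilon)
\end{equation}
for all $t$, $L$, and $m_0$. As $\mu-\tanh\mu\ge\mu^3/5$ on $[0,1]$,
Eq.\,(\ref{char}) now gives (B).

Part of the argument carries over to the $p$-state Potts model, with
weight $e^K$ for each pair of equal neighbors. In the thermal initial
state each minority value has probability $(1-m_0)/p$. In the ordered
configuration each spin jumps to each minority value at the rate
$1/(e^{K\Delta}+p-1)$. To first order, lowering $m_0$ and advancing $t$
thus create the same single defects, and
\begin{equation}\label{potts}
\partial_tm+\frac p{e^{K\Delta}+p-1}\,\partial_{m_0}m=0
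\qquad\text{at }m_0=1
\end{equation}
for all $t$ and $L$. Differentiating (\ref{scal}) at $m_0=1$ and using
(\ref{rho}), we find
$\partial m_0'/\partial m_0=b^{\beta/\nu}\rho(t,L)/\rho(t',L')\to b^{-z}$.
The rule $H_0'=b^{y_0}H_0$ with $y_0>0$ would make this slope zero.
Ref.\,\cite{rc} tentatively ascribed its quantitative disagreement with
Zheng's Potts data to his use of a sharp $m_0$. Eq.\,(\ref{potts}) shows
that the rule fails for the thermal state itself.

For $p\ge3$ this derivative is taken before the scaling limit, and we have
no uniform error bound like (\ref{A}). For the Ising model, (A) and (B)
confine $\tau$ to a narrow interval but do not show that it converges as
$t\to\infty$. They leave open the limit $m_0\to0$ at fixed $\Delta$, where
the exponent $x_0$ appears, and intermediate $m_0$ at small $\Delta$. They
refer to updates at random times, while the simulations of
Ref.\,\cite{rc} were sequential.

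We close with the analogy to surface critical phenomena drawn in
Ref.\,\cite{rc}. The counterpart of $\tau$ is the extrapolation length. A
strong but finite surface field is expected to displace the order-parameter
profile of a completely ordered surface, the leading correction being
generated by the stress tensor \cite{cardy}. Statements (A) and (B)
establish the temporal version of this picture for the lattice model. The
exponent at $m_0=1$ is $-z$ because the displacement is a time.

\end{document}
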